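# Mutual information of MIMO relay networks: optimal Gaussian approximation, sharp outage asymptotics, and non-Gaussian fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the central limit theorem of Zhuang, Zhang, Xu and Song for two-hop Rayleigh channels to every acyclic amplify-and-forward network with line-of-sight components and Kronecker correlation. We improve the covariance error from $O(N^{-1})$ to $O(N^{-2})$ and prove convergence in total variation at rate $O(N^{-1})$. Both rates are optimal. We determine the outage probability up to a factor $1+o(1)$ for all deviations of size $o(N)$. We also prove a central limit theorem for non-Gaussian fading, with explicit corrections to the mean and covariance.

## 1. Known results and what is new

Zhuang, Zhang, Xu and Song [1] consider two independent Kronecker-correlated Rayleigh hops $H_1,H_2$, with all dimensions of order $N$, and the statistics
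$$I_1=\log\det\big(I+z^{-1}H_1(H_2H_2^*+\bar sI)H_1^*\big),\qquad I_2=\log\det\big(I+z^{-1}\underline sH_1H_1^*\big).$$
For $\bar s=\underline s$, the mutual information (MI) is $I_1-I_2$. Their main theorem is a joint central limit theorem (CLT) with an explicit matrix $V$, together with $\operatorname{Cov}=V+O(N^{-1})$. They also obtain the rate $O(N^{-1})$ for the mean and for the characteristic function at a fixed argument. On numerical grounds they describe the covariance rate as tight.

The strongest related results that I know are the following.

* **One and two hops.** CLTs are known for one hop [2] and for double scattering [3]. Zhang and Song [3, Remark 2] conjecture that the two-hop CLT persists for non-Gaussian fading, with corrected mean and variance. Li, Liu and Pan [4] prove such a result for one real hop under a fourth-moment condition. For one Gaussian hop with general covariance, [5] approximates the mean.
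* **More hops.** First-order results are known for noiseless relays [6], for multiple reflecting surfaces [7], and, by the replica method, for noisy relays [8]. CLTs are known for unitarily invariant products [9].
* **Tails.** For one i.i.d. hop there are Coulomb-gas [10] and Painlevé [11] analyses. For traces of polynomials in random matrices, [12] gives cumulant bounds and Cramér-type corrections.

The new results are these.

1. The CLT holds for any acyclic network. Noisy relays, direct links, line-of-sight components and singular correlations are allowed. The covariance is given by one determinant formula.
2. The covariance error is $O(N^{-2})$, so the rate in [1] is not tight. The joint law is within $O(N^{-1})$ of the Gaussian in total variation. Neither rate can be improved.
3. Outage probabilities are determined with small relative error down to size $e^{-cN^2}$.
4. The CLT holds for non-Gaussian fading with all moments finite. Under that moment condition this proves the conjecture in [3], for all networks.

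To my knowledge, items 2–4 are new even for the channel of [1]. The general covariance of [5] and the minimal moment condition of [4] are not covered. Items 2 and 3 concern Gaussian fading.

**Borrowed ideas.** We use Gaussian integration by parts as in [2], linearization [13, 7], the positive-matrix argument of [14], and tensor amplification as in [15]. The iterated covariance identity and Stein's method follow [16], and the non-Gaussian interpolation follows [17, 4]. The counting argument in Section 5 is related to [18, 19, 20].

## 2. Model and results

### The network

Split $\mathbb C^d$ into $\nu$ coordinate blocks, one for each node. Link $e\in\{1,\dots,m\}$ goes from node $v_e$ to node $v'_e>v_e$. It has deterministic $d\times d$ matrices $W_e$ and $U_e$, with ranges in blocks $v_e$ and $v'_e$ respectively. Put
$$A=A_0+\sum_{e=1}^mU_eX_eW_e^*,\qquad R_e=U_eU_e^*,\qquad T_e=W_eW_e^*.$$
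The line-of-sight part $A_0$ is deterministic and strictly block lower triangular. Except in Theorem 3, the $X_e$ are independent $d\times d$ matrices with i.i.d. $\mathcal{CN}(0,1/N)$ entries. Rectangular fading matrices are obtained by giving $U_e,W_e$ zero columns. Relay gains are absorbed in $W_e$ and $A_0$.

For $\alpha=1,\dots,r$, take $D_\alpha,E_\alpha\succeq0$ and define
$$F_\alpha=\log\det\big(I+E_\alpha(I-A)^{-1}D_\alpha(I-A)^{-*}\big),\qquad F=\sum_\alpha u_\alpha F_\alpha\quad(u\in\mathbb R^r).$$
Suppose a receiver observes the node signals through a matrix $O$ in unit white noise. Its MI is $F_1-F_2$, where $E_1=E_2=O^*O$, $D_2$ is the relay noise covariance, and $D_1-D_2$ is the source covariance.

**Assumption.** For some $b\ge1$, we have $d\le bN$ and $\sum|u_\alpha|\le b$, and $A_0,U_e,W_e,D_\alpha,E_\alpha$ have norm at most $b$.

Constants $c,C>0$ and implied constants depend only on $b,\nu,m,r$, and on $v_0$ where it appears.

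### Deterministic quantities

Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and $B=I-A_0$. Indices $p,q$ run over $\{\pm1,\dots,\pm m\}$. Set
$$Z_e=\binom{U_e}{0},\quad Z_{-e}=\binom0{W_e},\quad P_p=Z_pZ_p^*,\quad L_\alpha=\begin{pmatrix}D_\alpha&B\\B^*&-E_\alpha\end{pmatrix}.$$
On the cone $\mathcal O=\{x\in\mathbb R^{2m}:x_e\le0\le x_{-e}\text{ for all }e\}$ consider the system
$$x_p=\operatorname{tr}\big(P_{-p}G_\alpha(x)\big),\qquad G_\alpha(x)=\Big(L_\alpha-\sum_qx_qP_q\Big)^{-1}.\tag{1}$$
Proposition 6 shows that it has a unique solution $x^\alpha$. Put $G_\alpha=G_\alpha(x^\alpha)$. For Hermitian $G,G'$, define the $2m\times2m$ matrix
$$K(G,G')_{pq}=\operatorname{tr}(P_{-p}GP_qG').$$
Finally, set
$$\bar F_\alpha=-\log|\det G_\alpha|+N\sum_ex^\alpha_ex^\alpha_{-e},\qquad V_{\alpha\beta}=-\log\det\big(I-K(G_\alpha,G_\beta)\big),$$
and $\bar F=\sum u_\alpha\bar F_\alpha$. Throughout, $-\log\det(I-K)$ means $\sum_{n\ge1}\operatorname{Tr}K^n/n$. The relevant spectral radii will be shown to be at most $1-c$. Section 9 checks that these formulas reduce to those of [1].

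### Results

**Theorem 1.** We have
$$\mathbb EF_\alpha=\bar F_\alpha+O(N^{-1}),\qquad\operatorname{Cov}(F_\alpha,F_\beta)=V_{\alpha\beta}+O(N^{-2}).$$
If $V\succeq v_0I$ with $v_0>0$, then
$$d_{TV}\big((F_\alpha)_\alpha,\ \mathcal N((\bar F_\alpha)_\alpha,V)\big)\le C/N.$$

Let $\kappa_k$ denote the $k$th cumulant and $\bar\Phi$ the standard Gaussian tail.

**Theorem 2.** The deterministic numbers $\ell_k$ defined in (13) satisfy $\ell_2=u^TVu$ and $|\ell_k|\le C^k$. Put $\Lambda(\theta)=\sum_{k\ge2}\ell_k\theta^k/k$.

(a) For $2\le k\le N+1$,
$$\kappa_k(F)=(k-1)!\,N^{2-k}\big(\ell_k+O(C^kN^{-2})\big).$$

(b) For real $|\theta|\le c$,
$$\log\mathbb Ee^{N\theta(F-\bar F)}=N^2\Lambda(\theta)+O(|\theta|).$$

(c) Suppose $\ell_2\ge v_0>0$. Let $\Lambda^*(y)=\theta y-\Lambda(\theta)$, where $\theta$ is the root near $0$ of $\Lambda'(\theta)=y$. Uniformly for $0\le y\le c$,
$$\mathbb P\big(\pm(F-\bar F)\ge Ny\big)=\bar\Phi\Big(N\sqrt{2\Lambda^*(\pm y)}\Big)\big(1+O(y+N^{-1})\big).$$
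In particular, for $0\le x\le cN$,
$$\frac{\mathbb P(F\le\bar F-x\sqrt{\ell_2})}{\bar\Phi(x)}=\exp\Big(-\frac{\ell_3x^3}{3\ell_2^{3/2}N}+O\Big(\frac{x^4}{N^2}\Big)\Big)\Big(1+O\Big(\frac{1+x}N\Big)\Big).\tag{2}$$

For non-Gaussian fading, write $G^{p,q}=Z_p^*GZ_q$ and define
$$K^\circ(G,G')_{pq}=\operatorname{tr}\big(G^{-p,q}(G'^{-p,q})^T\big),\qquad\pi_p(G,G')=\frac1N\sum_jG^{p,p}_{jj}G'^{p,p}_{jj}.$$

**Theorem 3.** Let the $X_e$ be independent, and let the entries of $\sqrt NX_e$ be i.i.d. copies of a real or complex variable $\xi_e$. Assume $\mathbb E\xi_e=0$, $\mathbb E|\xi_e|^2=1$, and that all moments are finite. Put
$$\vartheta_e=\mathbb E\xi_e^2,\quad\vartheta_{-e}=\bar\vartheta_e,\quad\Theta=\operatorname{diag}(\vartheta_p),\quad\eta_e=\mathbb E|\xi_e|^4-2-|\vartheta_e|^2,$$
$$\Pi_{\alpha\beta}=-\log\det\big(I-K^\circ(G_\alpha,G_\beta)\Theta\big)+\sum_e\eta_e\,\pi_e(G_\alpha,G_\beta)\,\pi_{-e}(G_\alpha,G_\beta).$$
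Then, with a constant that also depends on the moments,
$$\mathbb Ee^{i(F-\bar F)}=\exp\Big(-\frac i2\sum_\alpha u_\alpha\Pi_{\alpha\alpha}-\frac12u^T(V+\Pi)u\Big)+O(N^{-1/4}).$$
Hence, if $V+\Pi\succeq v_0I$, the vector $(V+\Pi)^{-1/2}(F_\alpha-\bar F_\alpha+\frac12\Pi_{\alpha\alpha})_\alpha$ converges in law to $\mathcal N(0,I)$.

**Proposition 4.** There is a channel satisfying the assumptions of [1] for which the covariance error is not $o(N^{-2})$ and the total variation distance is not $o(N^{-1})$.

## 3. Preliminaries

### Linearization

Let $D,E\succeq0$, and let $B$ be any invertible matrix. Put $\Sigma=B^{-1}DB^{-*}$ and $\Omega=(I+\Sigma E)^{-1}$. Direct multiplication gives
$$\begin{pmatrix}D&B\\B^*&-E\end{pmatrix}^{-1}=\begin{pmatrix}B^{-*}E\Omega B^{-1}&B^{-*}\Omega^*\\\Omega B^{-1}&-\Omega\Sigma\end{pmatrix}.\tag{3}$$
Here
$$0\preceq E\Omega\preceq E,\qquad0\preceq\Omega\Sigma\preceq\Sigma,\qquad\Omega=I-\Omega\Sigma E.$$
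So the inverse is bounded by a polynomial in $\|D\|,\|E\|,\|B^{-1}\|$. The matrix being inverted has determinant of modulus $|\det B|^2\det(I+\Sigma E)$.

For a tuple $X$, put $\|X\|=\max_e\|X_e\|$, $X_{-e}=X_e^*$, and
$$\mathcal X=\sum_pZ_pX_pZ_{-p}^*,\qquad\mathcal G_\alpha(X)=(L_\alpha-\mathcal X)^{-1}.$$
A tuple $H$ defines $\mathcal H$ in the same way. Since $A^\nu=0$, formula (3) with $I-A$ in place of $B$ gives
$$F_\alpha=\log|\det(L_\alpha-\mathcal X)|,\qquad\|\mathcal G_\alpha(X)\|\le(2+\|X\|)^C.\tag{4}$$
The directional derivatives are $\partial_HF_\alpha=-\operatorname{Tr}(\mathcal G_\alpha\mathcal H)$ and $\partial_H\mathcal G_\alpha=\mathcal G_\alpha\mathcal H\mathcal G_\alpha$.

### Gaussian identities

Let $H,Y$ be independent copies of $X$. For deterministic $M$,
$$\mathbb E\,\mathcal HM\mathcal H=\mathcal S[M]:=\sum_p\operatorname{tr}(P_{-p}M)P_p,\qquad\mathbb E\,\mathcal H\operatorname{Tr}(M\mathcal H)=\frac1N\sum_pP_pMP_{-p}.\tag{5}$$
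In particular, $\mathbb E|\operatorname{Tr}M\mathcal H|^2\le C\|M\|^2$. Define
$$\mathcal B(f,g)(X)=\int_0^1\mathbb E_{H,Y}\Big[\partial_Hf(X)\,(\partial_Hg)\big(tX+\sqrt{1-t^2}\,Y\big)\Big]dt.$$
For smooth functions whose derivatives grow polynomially, the Poincaré inequality and the covariance identity [16] read
$$\operatorname{Var}f\le\mathbb E|\partial_Hf|^2,\qquad\mathbb E[fg]-\mathbb Ef\,\mathbb Eg=\mathbb E\,\mathcal B(f,g).\tag{6}$$
Both hold for any centered Gaussian vector.

### Norms under exponential tilting

**Lemma 5.** For $a\ge1$ and real $|\lambda|\le N$,
$$\mathbb E\big[(2+\|X\|)^{aN}e^{\lambda F}\big]\le C_a^N\,\mathbb Ee^{\lambda F}.$$
In particular, $\mathbb E(2+\|X\|)^k\le C_a^k$ for $0\le k\le aN$.

*Proof.* Take a $1/4$-net of the unit sphere of $\mathbb C^d$ with at most $9^{2d}$ points. There are always a link $e$ and net points $v,w$ with $\|X\|\le2|v^*X_ew|$. It therefore suffices to fix $(e,v,w)$, put $\zeta=v^*X_ew$, and prove the bound on the event $\mathcal A=\{\|X\|\le2|\zeta|\}$.

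Let $\zeta'$ be an independent copy of $\zeta$. Form $X'$ by replacing $X_e$ with $X_e+(\zeta'-\zeta)vw^*$. Then $X'$ has the law of $X$ and is independent of $\zeta$.

On $\mathcal A\cap\{|\zeta'|\le1\}$, both tuples have norm at most $1+3|\zeta|$, and $\mathcal X-\mathcal X'$ has rank at most two. By (4),
$$e^{F_\alpha(X)-F_\alpha(X')}=\big|\det\big(I+\mathcal G_\alpha(X')(\mathcal X'-\mathcal X)\big)\big|\le(2+|\zeta|)^C.$$
The same holds with $X$ and $X'$ exchanged. Since $\mathbb P(|\zeta'|\le1)\ge1/2$,
$$\mathbb E\big[1_{\mathcal A}(2+\|X\|)^{aN}e^{\lambda F(X)}\big]\le2\,\mathbb E(2+|\zeta|)^{C_aN}\;\mathbb Ee^{\lambda F(X')}.$$
Now use $(2+|\zeta|)^{C_a}\le C'_ae^{|\zeta|^2/2}$ and $\mathbb Ee^{N|\zeta|^2/2}=2$. The last assertion follows from the case $\lambda=0$ and Jensen's inequality. ∎

### The loop equation

Write $\|M\|_1=\sup_{\|Q\|\le1}|\operatorname{tr}QM|$, and let $O_1$ denote an error in this norm. Note that $\|M\|_1\le C\|M\|$ and $\|\mathcal S[M]\|\le C\|M\|_1$.

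Let $X^1,\dots,X^n$ be jointly circular Gaussian copies of $X$. Assume the cross-covariance of $X^i$ and $X^j$ is $t_{ij}\in[0,1]$ times the covariance of $X$. Given deterministic $Q_i$ with $\|Q_i\|\le b^2$, define the *chains*
$$\mathcal C_{ij}=\mathcal G_{\alpha_i}(X^i)\,Q_i\,\mathcal G_{\alpha_{i+1}}(X^{i+1})\cdots Q_{j-1}\,\mathcal G_{\alpha_j}(X^j).$$

Suppose $n\le2N$. Hölder's inequality, (4) and Lemma 5 give $\mathbb E\|\mathcal C_{1n}\|^4\le C^n$. The derivative of $\operatorname{tr}Q\mathcal C_{1n}$ in the direction $(H^l)_l$ is $\sum_l\operatorname{tr}(\mathcal H^l\mathcal C_{ln}Q\mathcal C_{1l})$. Hence (6) gives
$$\operatorname{Var}\operatorname{tr}Q\mathcal C_{1n}\le C^nN^{-2}\|Q\|^2.$$

Use $L_\alpha\mathcal G_\alpha=I+\mathcal X\mathcal G_\alpha$ in the first factor of the chain. Integration by parts gives
$$\mathbb E\,\mathcal X^1\mathcal C_{1n}=\sum_lt_{1l}\,\mathbb E\big[\mathcal S[\mathcal C_{1l}]\mathcal C_{ln}\big].$$
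Factoring each expectation with the variance bound, we obtain
$$L_{\alpha_1}\mathbb E\mathcal C_{1n}=Q_1\mathbb E\mathcal C_{2n}+\sum_{l=1}^nt_{1l}\,\mathcal S[\mathbb E\mathcal C_{1l}]\,\mathbb E\mathcal C_{ln}+O_1(C^nN^{-2}).\tag{7}$$
For $n=1$, the first term on the right is $I$.

## 4. Deterministic equivalents

Let $\rho$ denote spectral radius. Since $K(G,G')_{pq}=\operatorname{tr}(G^{-p,q}(G'^{-p,q})^*)$, the matrix $K(G,G)$ has nonnegative entries.

Let $J$ be $K(G,G')$ or $K^\circ(G,G')\Theta$. Cauchy–Schwarz gives $|J_{pq}|^2\le K(G,G)_{pq}K(G',G')_{pq}$. A second application gives the same inequality for the $n$th powers of the three matrices. Therefore
$$\rho(J)^2\le\rho(K(G,G))\,\rho(K(G',G')).\tag{8}$$
If $J$ is bounded and $\rho(J)\le1-c$, Cramer's rule bounds $(I-tJ)^{-1}$ uniformly for $0\le t\le1$.

**Proposition 6.** System (1) has a unique solution in $\mathcal O$. Moreover,
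$$\|G_\alpha\|\le C,\qquad\rho(K(G_\alpha,G_\alpha))\le1-c,$$
$$\mathbb E\mathcal G_\alpha=G_\alpha+O_1(N^{-2}),\qquad\mathbb EF_\alpha=\bar F_\alpha+O(N^{-1}).$$

*Proof.* Drop the index $\alpha$.

**Step 1: existence.** For $x\in\mathcal O$, the matrix $G(x)$ is given by (3) with
$$D'=D+\sum_f|x_f|R_f,\qquad E'=E+\sum_fx_{-f}T_f.$$
Number the links so that $v_1\le\dots\le v_m$. Since $B^{-1}$ is block lower triangular, the number $n_{ef}=\operatorname{tr}(T_eB^{-1}R_fB^{-*})$ vanishes unless $f<e$.

By (3), the right side $\phi(x)$ of (1) maps $\mathcal O$ to itself, and
$$|\phi_e(x)|\le C+\sum_{f<e}n_{ef}|x_f|,\qquad\phi_{-e}(x)\le C\|E\|+\sum_{f>e}n_{fe}x_{-f}.\tag{9}$$
These triangular bounds give an invariant box of bounded size that contains every solution. Brouwer's theorem gives a solution. Every solution has $\|G(x)\|\le C$.

**Step 2: every solution has $\rho(K)\le1$.** Let $G=G(x)$ and $K=K(G,G)$. Take the anticommutator of $G^{-1}$ with $\operatorname{diag}(I,-I)$, and multiply by $G$ on both sides. This gives
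$$\operatorname{diag}(G_{11},-G_{22})=G\operatorname{diag}(D',E')\,G.$$
Tracing against $P_{-p}$ shows that $K|x|\le|x|$ entrywise. Hence $K$ is block triangular with respect to the set $\{p:x_p=0\}$, and its block on the complement has spectral radius at most one.

It remains to treat the block where $x_p=0$. We use
$$G_{21}=(I+G_{22}E')B^{-1}=B^{-1}(I-D'G_{11}).$$
If $x_e=0$, then $T_eG_{22}=0$, so $K_{e,-f}=0$ and $K_{e,f}=n_{ef}$. If $x_{-e}=0$, then $G_{11}R_e=0$, so $K_{-e,f}=0$ and $K_{-e,-f}=n_{fe}$. This block is therefore nilpotent.

**Step 3: stability.** Put $\tilde x_p=\mathbb E\operatorname{tr}P_{-p}\mathcal G$. This is a bounded point of $\mathcal O$, so $\tilde G=G(\tilde x)$ is bounded. Equation (7) with $n=1$ gives
$$\mathbb E\mathcal G=\tilde G+O_1(N^{-2}).$$

Let $\tilde K=K(\tilde G,\tilde G)$ and $\mathsf Y=\mathbb EK(\mathcal G,\mathcal G)$. Equation (7) for the chains $\mathcal GP_q\mathcal G$ gives
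$$\mathsf Y=\tilde K(I+\mathsf Y)+O(N^{-2}).$$
The entries of $\mathsf Y$ are nonnegative and bounded. So $y=(I+\mathsf Y)\mathbf 1$ has entries in $[1,C]$, and for $N\ge C$,
$$\tilde Ky=y-\mathbf 1+O(N^{-2})\le(1-c)y.$$
Thus $\rho(\tilde K)\le1-c$.

For any solution $x$, the resolvent identity gives
$$\tilde x-x=K(G,\tilde G)(\tilde x-x)+O(N^{-2}).$$
By Step 2 and (8), $\tilde x-x=O(N^{-2})$. Hence $\mathbb E\mathcal G=G+O_1(N^{-2})$. For bounded $N$ these two estimates are trivial.

**Step 4: uniqueness.** Replace each deterministic matrix $M$ by $M\otimes I_n$, and $N$ by $nN$. This *amplification* changes neither (1), nor $K$, nor the constants. By Step 3, every solution is the limit as $n\to\infty$ of the same sequence $\tilde x^{(n)}$. So the solution is unique, and $\rho(K)\le1-c$ by continuity.

**Step 5: the mean.** Replace $E$ by $sE$, with $0\le s\le1$. The solution $x(s)$ is continuous, by boundedness and uniqueness. It is smooth by the implicit function theorem, because the Jacobian is $I-K$.

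The expression defining $\bar F$ is stationary in $x$ at a solution of (1). Hence
$$\frac d{ds}(\mathbb EF-\bar F)=-\operatorname{Tr}\big(\operatorname{diag}(0,E)(\mathbb E\mathcal G-G)\big)=O(N^{-1}).$$
At $s=0$, (9) forces all $x_{-e}=0$, so $F=\bar F=0$. Integrating in $s$ completes the proof. ∎

We next define deterministic versions of the chains. Put $M_{ii}=G_{\alpha_i}$. For $i<j$, let $M_{ij}$ solve
$$M_{ij}-t_{ij}G_{\alpha_i}\mathcal S[M_{ij}]G_{\alpha_j}=G_{\alpha_i}\Big(Q_iM_{i+1,j}+\sum_{i<l<j}t_{il}\,\mathcal S[M_{il}]M_{lj}\Big).\tag{10}$$
Tracing against the $P_{-p}$ reduces (10) to a linear system with matrix $I-t_{ij}K(G_{\alpha_i},G_{\alpha_j})$. By (8) and Proposition 6, the operator on the left has a bounded inverse, in both $\|\cdot\|$ and $\|\cdot\|_1$.

**Lemma 7.** For all $n$ we have $\|M_{1n}\|\le C^n$. For $n\le2N$ we have $\|\mathbb E\mathcal C_{1n}-M_{1n}\|_1\le C^nN^{-2}$.

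*Proof.* By (10), $\|M_{ij}\|\le\beta_{j-i}$, where $\beta_0=C$ and
$$\beta_k=C\Big(\beta_{k-1}+\sum_{0<l<k}\beta_l\beta_{k-l}\Big).$$
This Catalan-type recursion grows at most exponentially.

In the terms $l=1$ and $l=n$ of (7), replace the single expected resolvent by its deterministic equivalent. Then the $\mathbb E\mathcal C_{ij}$ satisfy (10) up to $O_1(C^{j-i+1}N^{-2})$. Let $\epsilon_n$ be the largest error over subchains of length $n$. Subtracting (10) gives
$$\epsilon_n\le C^nN^{-2}+\sum_{l<n}C^{n-l+1}\epsilon_l.$$
By induction, $\epsilon_n\le C^n(1+C)^nN^{-2}$. ∎

## 5. Expansion of the Laplace transform

Put $\Gamma_0=F$ and $\Gamma_{k+1}=\mathcal B(F,\Gamma_k)$. Let $\Xi(\lambda)=\mathbb Ee^{\lambda(F-\bar F)}$. This function is entire, because $|F|\le CN\log(2+\|X\|)$. Applying (6) $k$ times with $f=e^{\lambda(F-\bar F)}$ gives
$$\Xi'(\lambda)=\Big(\mathbb EF-\bar F+\sum_{j=1}^{k-1}\lambda^j\,\mathbb E\Gamma_j\Big)\Xi(\lambda)+\lambda^k\,\mathbb E\big[\Gamma_ke^{\lambda(F-\bar F)}\big].\tag{11}$$
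In particular, $\kappa_{j+1}(F)=j!\,\mathbb E\Gamma_j$.

### Each $\Gamma_k$ is a sum of single traces

Fix $t\in[0,1]^k$ and independent Gaussian tuples $Y^1,\dots,Y^k$ distributed as $X$. Set
$$X^k=X,\qquad X^{i-1}=t_iX^i+\sqrt{1-t_i^2}\,Y^i.$$
For $i\le j$, the correlation of $X^i$ and $X^j$ is $t_{ij}=t_{ji}=t_{i+1}\cdots t_j$.

Let the letter $g^i_\alpha$ stand for $\mathcal G_\alpha(X^i)$. Define a noncommutative polynomial by
$$w_1=\sum_{\alpha,\beta,p}u_\alpha u_\beta\,g^0_\alpha P_p\,g^1_\beta P_{-p}.$$
Obtain $w_{k+1}$ from $w_k$ by summing, over all occurrences of a letter $g^i_\alpha$, the result of the single replacement
$$g^i_\alpha\ \longmapsto\ -t_{ik}\sum_{\beta,p}u_\beta\,g^i_\alpha P_p\,g^{k+1}_\beta P_{-p}\,g^i_\alpha.$$

Differentiating $g^i_\alpha$ with respect to $X^k$ gives $t_{ik}g^i_\alpha\mathcal Hg^i_\alpha$. The second identity in (5) and induction therefore show that
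$$\Gamma_k(X)=N^{1-k}\int_{[0,1]^k}\mathbb E_Y\operatorname{tr}w_k\,dt\qquad(k\ge1).\tag{12}$$

Each monomial of $w_k$ is a chain of length $2k$ followed by one matrix $P_p$. Let $M(w_k)$ be the result of replacing each chain by its deterministic version (10). Define
$$\ell_{k+1}=\int_{[0,1]^k}\operatorname{tr}M(w_k)\,dt.\tag{13}$$
The integrand is a rational function of $t$ determined by the $G_\alpha$ and $P_p$. It is unchanged by amplification. For $k=1$, writing $K_{\alpha\beta}=K(G_\alpha,G_\beta)$, equation (10) gives
$$\ell_2=\sum_{\alpha,\beta}u_\alpha u_\beta\int_0^1\operatorname{Tr}\big[(I-tK_{\alpha\beta})^{-1}K_{\alpha\beta}\big]dt=u^TVu.$$

The number of monomials in $w_k$ grows factorially. The next lemma shows that their integrated weight grows only exponentially.

**Lemma 8.** The integral over $[0,1]^k$ of the sum of the absolute values of the coefficients of $w_k$ is at most $(8mb^2)^k$.

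*Proof.* Without collecting terms, replace each coefficient by its absolute value, each $P_p$ by $1$, and each $g^i_\alpha$ by $(1-t_{ik}s)^{-1}$. Call the result $f_k(s)$. It is a power series with nonnegative coefficients, and the sum in question is $f_k(0)$.

We have $f_1(1/2)\le8mb^2$. The replacement rule gives, for $0\le s<1$,
$$f_{k+1}(s)\le\frac{2mb}{1-s}\,f_k'(t_{k+1}s).$$
Also $\int_0^1f_k'(t_{k+1}s)\,dt_{k+1}\le f_k(s)/s$. At $s=1/2$, each step therefore multiplies the integral by at most $8mb$. Finally, $f_k(0)\le f_k(1/2)$. ∎

Lemmas 7 and 8 give $|\ell_k|\le C^k$ and
$$\mathbb E\Gamma_k=N^{1-k}\big(\ell_{k+1}+O(C^kN^{-2})\big)\qquad(1\le k\le N).\tag{14}$$
This proves Theorem 2(a). The case $k=1$ and polarization prove the covariance estimate in Theorem 1.

### The remainder

Given $X$, the tuple $X^i$ has the law of $t_{ik}X+\sqrt{1-t_{ik}^2}\,Y$. So (4), (12), Hölder's inequality and Lemmas 5 and 8 give the pointwise bound
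$$|\Gamma_N(X)|\le N^{1-N}(2+\|X\|)^{CN}.$$

Take $k=N$ in (11). For $|\lambda|\le N$, Lemma 5 bounds the last term by $N(C|\lambda|/N)^N\,\Xi(\operatorname{Re}\lambda)$. Evaluate the bracket in (11) by (14) and Proposition 6. For all complex $|\lambda|\le cN$, we obtain
$$\Xi'(\lambda)=\big(N\Lambda'(\lambda/N)+O(N^{-1})\big)\,\Xi(\lambda)+O(e^{-N})\,\Xi(\operatorname{Re}\lambda).\tag{15}$$
Dividing by $\Xi$ and integrating along the real axis proves Theorem 2(b).

## 6. Proof of Theorem 2(c)

We use Cramér's change of measure. Choose $c$ so that (15) holds for $|\lambda|\le2cN$, and so that $\operatorname{Re}\Lambda''\ge v_0/2$ and $|\Lambda'''|\le C$ on the disc of radius $2c$.

Fix $\theta\in[0,c]$ and put
$$y=\Lambda'(\theta),\qquad\sigma^2=\Lambda''(\theta),\qquad S=F-\bar F-Ny.$$
Then $y$ is comparable to $\theta$. Let $\mathbb P_\theta$ have density proportional to $e^{N\theta F}$, and let $\varphi(s)=\mathbb E_\theta e^{isS}$.

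For $0\le s\le cN$, equation (15) at $\lambda=N\theta+is$ reads $\varphi'=\psi'\varphi+O(e^{-N})$, where $\psi(0)=0$ and
$$\psi'(s)=-\int_0^s\Lambda''(\theta+is'/N)\,ds'+O(N^{-1}).$$
Thus
$$\operatorname{Re}\psi'(s)\le-\frac{v_0s}2+\frac CN,\qquad\psi'(s)=-\sigma^2s+O\Big(\frac{1+s^2}N\Big).$$
The first bound gives $|e^{\psi(s)-\psi(s')}|\le C$ for $0\le s'\le s$. Variation of constants then gives $\varphi(s)=e^{\psi(s)}+O(se^{-N})$. Hence
$$\big|\varphi(s)-e^{-\sigma^2s^2/2}\big|\le C\,\frac{s+s^3}N\,e^{-v_0s^2/4}+Cse^{-N}.$$
Esseen's smoothing inequality now yields
$$\sup_x\big|\mathbb P_\theta(S>x)-\bar\Phi(x/\sigma)\big|\le C\int_0^{cN}\big|\varphi(s)-e^{-\sigma^2s^2/2}\big|\frac{ds}s+\frac CN\le\frac{C'}N.$$

Put $\mu(a)=e^{a^2/2}\bar\Phi(a)$. The function $x\mapsto e^{-N\theta x}1_{x\ge0}$ has total variation at most two. Together with part (b), this gives
$$\mathbb P(S\ge0)=\Xi(N\theta)e^{-N^2\theta y}\,\mathbb E_\theta\big[e^{-N\theta S}1_{S\ge0}\big]=e^{-N^2\Lambda^*(y)+O(\theta)}\big(\mu(N\theta\sigma)+O(N^{-1})\big).$$
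Since $\mu(a)\ge c/(1+a)$, the last bracket equals $\mu(N\theta\sigma)(1+O(\theta+N^{-1}))$.

Next,
$$\Lambda^*(y)=\int_0^\theta s\Lambda''(s)\,ds=\tfrac12\theta^2\sigma^2(1+O(\theta)).$$
The function $\mu(a)$ decreases and $a\mu(a)$ increases. Therefore $\mu(N\theta\sigma)=\mu(N\sqrt{2\Lambda^*(y)})(1+O(\theta))$, which proves the upper-tail formula.

Replacing $u$ by $-u$ replaces $\Lambda(\theta)$ by $\Lambda(-\theta)$ and gives the lower tail. Formula (2) follows from the same properties of $\mu$ and the expansion
$$\Lambda^*(y)=\frac{y^2}{2\ell_2}-\frac{\ell_3y^3}{3\ell_2^3}+O(y^4).\qquad∎$$

## 7. The total variation bound

Let $S=V^{-1/2}(F_\alpha-\mathbb EF_\alpha)_\alpha$ and $\tau_{\alpha\beta}=\mathcal B(S_\alpha,S_\beta)$. By (6) and the covariance estimate, $\mathbb E\tau=I+O(N^{-2})$.

As in (12), each $\tau_{\alpha\beta}$ is a bounded combination of averages of normalized traces of chains of length two. Hence $\mathbb E|\partial_H\tau_{\alpha\beta}|^2\le CN^{-2}$, and (6) gives
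$$\mathbb E\|\tau-I\|^2\le CN^{-2}.$$
We also have $\mathbb E|\partial_HS_\alpha|^2\le C$.

Let $\chi=\chi(\tau)\in[0,1]$ be a smooth cutoff that equals one near $I$ and is supported in $\|\tau-I\|\le1/2$. Put $\Psi=\chi\tau^{-1}$. Then
$$1-\chi+\|\Psi-\chi I\|\le C\|\tau-I\|.$$
Since $\Psi$ is a Lipschitz function of $\tau$, Cauchy–Schwarz gives $\mathbb E|\mathcal B(\Psi_{\beta\alpha},S_\beta)|\le C/N$.

Take $g\in C_c^\infty(\mathbb R^r)$ with $|g|\le1$, and a standard Gaussian vector $\zeta$. The vector field
$$\phi(x)=-\int_0^1\mathbb E\nabla g\big(tx+\sqrt{1-t^2}\,\zeta\big)\,dt$$
solves Stein's equation $\operatorname{div}\phi-x\cdot\phi=g-\mathbb Eg(\zeta)$. Integration by parts in $\zeta$ gives $|\phi|\le\int_0^1(1-t^2)^{-1/2}dt=\pi/2$.

The form $\mathcal B$ obeys the product and chain rules in its first argument. So (6) gives
$$\mathbb E\big[S^T\Psi\phi(S)\big]=\sum_{\alpha,\beta}\mathbb E\,\mathcal B\big(\Psi_{\beta\alpha}\phi_\alpha(S),S_\beta\big)=\mathbb E\big[\chi\operatorname{div}\phi(S)\big]+O(N^{-1}).$$
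Consequently,
$$\mathbb E\big[\chi\,(g(S)-\mathbb Eg(\zeta))\big]=\mathbb E\big[S^T(\Psi-\chi I)\phi(S)\big]+O(N^{-1})=O(N^{-1}).$$
Removing $\chi$ costs $O(N^{-1})$. All bounds are uniform in $g$, so $d_{TV}(S,\zeta)\le C/N$.

Shifting the mean of the Gaussian by $\mathbb EF_\alpha-\bar F_\alpha=O(N^{-1})$ costs another $O(N^{-1})$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

### Interpolation

Seginer's theorem [21] concerns $n\times n$ matrices with i.i.d. centered real entries. For $1\le k\le2\log n$, it bounds $\mathbb E\|X\|^k$ by $C^k$ times the sum of the $k$th moments of the largest row norm and the largest column norm. Apply it to real and imaginary parts, and bound row and column norms by Rosenthal's inequality. This gives $\mathbb E\|X\|^k\le C_k$ for each fixed $k$.

Let $Y$ be an independent Gaussian ensemble satisfying the hypotheses of Theorem 3, not necessarily circular. Put $X(s)=\sqrt s\,X+\sqrt{1-s}\,Y$. Let $c^e_{jk}(s)$ be the joint cumulant of $j$ copies of an entry of $\sqrt NX_e(s)$ and $k$ copies of its conjugate.

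Suppose the derivatives of $f$ of order $n+1$ in any single entry are bounded by $\Upsilon(2+\|X\|)^C$. Then
$$\frac d{ds}\mathbb Ef(X(s))=\sum_e\sum_{\text{entries of }X_e}\ \sum_{2\le j+k\le n}\frac{\dot c^e_{jk}(s)\,\mathbb E\,\partial^j\bar\partial^kf}{j!\,k!\,N^{(j+k)/2}}+O\Big(\frac{\Upsilon N^{(3-n)/2}}{\sqrt{s(1-s)}}\Big).\tag{16}$$
To verify this, consider the contribution of one entry and condition on the others. For polynomials of degree at most $n$, the formula is exact, by differentiating the moment–cumulant relation. For general $f$, expand to order $n$ at the value zero of that entry. By Hölder's inequality, the remainder contributes $O(\Upsilon N^{-(n+1)/2}/\sqrt{s(1-s)})$. There are $O(N^2)$ entries.

**Lemma 9.** Under the hypotheses of Theorem 3, put $K^\circ=K^\circ(G_\alpha,G_\beta)$. With errors $O(N^{-1/4})$ in $L^2$,
$$\pi_p(\mathcal G_\alpha,\mathcal G_\beta)\approx\pi_p(G_\alpha,G_\beta),\qquad K^\circ(\mathcal G_\alpha,\mathcal G_\beta)\approx(I-K^\circ\Theta)^{-1}K^\circ.$$

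*Proof.* Let $h$ be one of the scalar quantities on the left, and $h_0$ its claimed approximation.

First suppose the entries are Gaussian with pseudo-variances $\vartheta_e$. A direct computation gives, in operator norm,
$$\mathbb E\,\mathcal HM\mathcal H=\mathcal S[M]+O(\|M\|/N),$$
$$\mathbb E\,\mathcal HM\mathcal H^T=\sum_p\vartheta_p\operatorname{tr}(Z_{-p}^*M\bar Z_{-p})\,Z_pZ_p^T+O(\|M\|/N).$$
The Poincaré bounds are unchanged up to constants. So Step 3 of Proposition 6 applies with $N^{-1}$ in place of $N^{-2}$, and $\mathbb E\mathcal G_\alpha=G_\alpha+O_1(N^{-1})$.

We can write $\partial_Hh=\operatorname{tr}(\mathcal HM)$ with $\|M\|\le(2+\|X\|)^C$. Hence $\operatorname{Var}h=O(N^{-2})$, and it suffices to compute $\mathbb Eh$.

Each diagonal entry of $\mathcal G_\alpha^{p,p}$ has variance $O(N^{-1})$ by (6). Also $N^{-1}\sum_j|M_{jj}|\le\|M\|_1$ for every matrix $M$. These two facts give $\mathbb Eh=h_0+O(N^{-1})$ for $h=\pi_p$.

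For the second claim, put $\mathcal C=\mathcal G_\alpha Z_qZ_q^T\mathcal G_\beta^T$ and $\mathsf Y=\mathbb EK^\circ(\mathcal G_\alpha,\mathcal G_\beta)$. Then $\mathsf Y_{pq}=\mathbb E\operatorname{tr}(Z_{-p}^*\mathcal C\bar Z_{-p})$. The integration by parts that proved (7) now gives
$$\mathbb E\mathcal C=G_\alpha\Big(Z_qZ_q^T+\sum_p\vartheta_p\mathsf Y_{pq}Z_pZ_p^T\Big)G_\beta^T+O_1(N^{-1}).$$
Thus $\mathsf Y=K^\circ+K^\circ\Theta\mathsf Y+O(N^{-1})$. By (8) we can solve for $\mathsf Y$, which finishes the Gaussian case.

For general entries, take $Y$ with the same pseudo-variances and apply (16) with $n=2$ to $f=|h-h_0|^2$. The main sum vanishes. Differentiating a resolvent in one entry produces a matrix of bounded rank, so we may take $\Upsilon=C/N$. Hence $\mathbb E|h-h_0|^2=O(N^{-1/2})$. ∎

### The characteristic function

Now take $Y$ circular, $n=4$ and $f=e^{i(F-\bar F)}$, so that $\Upsilon=C$. Then
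$$\dot c^e_{20}=\vartheta_e,\qquad\dot c^e_{02}=\bar\vartheta_e,\qquad\dot c^e_{11}=0,\qquad\dot c^e_{22}=2s\eta_e.$$

Adding $z$ to entry $(j,k)$ of $X_e$ is a perturbation of $\mathcal X$ of rank at most two. By (4), it multiplies $f$ by
$$\prod_\alpha\big(|1-zg_\alpha|^2-|z|^2\gamma_\alpha\big)^{iu_\alpha},$$
where
$$g_\alpha=(\mathcal G_\alpha^{-e,e})_{kj},\qquad\gamma_\alpha=(\mathcal G_\alpha^{e,e})_{jj}(\mathcal G_\alpha^{-e,-e})_{kk}.$$
Give $g_\alpha,\bar g_\alpha$ weight one and $\gamma_\alpha$ weight two. Each Taylor coefficient of this product in $(z,\bar z)$ is a homogeneous polynomial whose weight equals its order.

Up to factors $(2+\|X\|)^C$, we have
$$\sum_{j,k}|g_\alpha|^2=O(N),\qquad\sum_{j,k}g_\alpha\gamma_\beta=O(N).$$
The second sum is a bilinear form of a bounded matrix, evaluated on two vectors of length $O(\sqrt N)$. So the third-order terms in (16) total $O(N^{-1/2})$. The fourth-order terms containing some $g_\alpha$ or $\bar g_\alpha$ contain at least two such factors, and total $O(N^{-1})$.

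What remains are the coefficients of $z^2$ and $\bar z^2$, and the $g$-free part of the coefficient of $|z|^4$. They equal $\mathsf q(g)$, $\mathsf q(\bar g)$ and $\mathsf q(\gamma)$, where
$$\mathsf q(y)=-\frac i2\sum_\alpha u_\alpha y_\alpha^2-\frac12\Big(\sum_\alpha u_\alpha y_\alpha\Big)^2.$$
Moreover,
$$\frac1N\sum_{j,k}g_\alpha g_\beta=K^\circ(\mathcal G_\alpha,\mathcal G_\beta)_{ee},\qquad\frac1{N^2}\sum_{j,k}\gamma_\alpha\gamma_\beta=(\pi_e\pi_{-e})(\mathcal G_\alpha,\mathcal G_\beta).$$
The conjugate of the first sum is the $(-e,-e)$ entry of the same matrix.

Apply Lemma 9 to $X(s)$, whose pseudo-variances are $s\vartheta_e$ and whose moments are bounded uniformly in $s$. Put
$$\Pi_{\alpha\beta}(s)=-\log\det\big(I-sK^\circ(G_\alpha,G_\beta)\Theta\big)+s^2\sum_e\eta_e\,(\pi_e\pi_{-e})(G_\alpha,G_\beta).$$
Then (16) becomes
$$\frac d{ds}\mathbb Ef=\Big(-\frac i2\sum_\alpha u_\alpha\dot\Pi_{\alpha\alpha}(s)-\frac12u^T\dot\Pi(s)u\Big)\mathbb Ef+O\Big(\frac{N^{-1/4}}{\sqrt{s(1-s)}}\Big).$$
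At $s=0$, integrating (15) from $0$ to $i$ gives $\mathbb Ef=e^{-u^TVu/2}+O(N^{-1})$. Solving the differential equation on $[0,1]$ proves Theorem 3. ∎

## 9. The two-hop channel and optimality

### Recovering the formulas of [1]

In this subsection, the symbols for dimensions, correlation matrices and traces are those of [1] and its table of main notations.

Take three nodes of sizes $M,L,N$, joined by the links $H_2$ and $H_1$. Set $A_0=0$ and
$$D_1=\operatorname{diag}(I,\bar sI,0),\quad D_2=\operatorname{diag}(0,\underline sI,0),\quad E_1=E_2=\operatorname{diag}(0,0,z^{-1}I).$$
Absorb the factors $\sqrt{N/L}$ and $\sqrt{N/M}$ in $W_1$ and $W_2$. Then $F_\alpha=I_\alpha$.

By (3), the solution of (1) for $\alpha=1$ is
$$(x_1,x_{-1},x_2,x_{-2})=\big(-\bar s\bar\omega-\gamma\underline\omega,\ \tfrac LN\delta,\ -\gamma,\ \tfrac LN\delta\underline\omega\big).$$
This gives $\bar F_1=\bar I_1$. In the same index order,
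$$K(G_1,G_1)=\begin{pmatrix}0&\frac NL\varsigma&\underline\omega_{2,I}&0\\\frac LN\delta_2&0&0&0\\0&0&0&\frac NM\gamma_2\\0&\underline\omega_{2,I}&\frac LN\delta^2\underline\omega_2&0\end{pmatrix}.$$
Hence
$$\det(I-K(G_1,G_1))=(1-\varsigma\delta_2)\Delta-\tfrac LM\gamma_2\underline\omega_{2,I}^2\delta_2=\Delta_{V_1}.$$

For $\alpha=2$ we have $x_2=0$, $x_1=-\underline s\bar\tau$ and $x_{-1}=\frac LN\tau$, so $\bar F_2=\bar I_2$. Only the indices $\pm1$ contribute to the other two determinants, which are
$$1-\underline s^2\tau_2\bar\tau_2=\Delta_{V_2},\qquad1-\underline s\vartheta(\gamma\underline\phi+\bar s\bar\phi)=\Delta_C.$$
So our $V$ is the matrix of [1]. Under the assumptions of [1] with $\underline s>0$, the bound $V\succeq v_0I$ is [1, Proposition 2].

### Proof of Proposition 4

Take all dimensions equal to $N$, identity correlations, $\bar s=\underline s=1$ and $z=1/\varepsilon$. Then $I_2=\operatorname{Tr}\log(I+\varepsilon W)$, where $W$ is a square complex Wishart matrix with mean $I$. Let $\kappa_k^{(N)}(\varepsilon)$ be the cumulants of $I_2$.

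Differentiating a chain in $\varepsilon$ gives a sum of longer chains. This model is an amplification of the case $N=1$, so the normalized traces of the deterministic chains do not depend on $N$. By (12) and Lemma 7, the functions
$$N\kappa_3^{(N)}(\varepsilon)\qquad\text{and}\qquad N^2\big(\kappa_2^{(N)}(\varepsilon)-\kappa_2^{(2N)}(\varepsilon)\big)$$
have their first five derivatives bounded on $[0,1]$, uniformly in $N\ge4$.

Wick's formula gives $\kappa_3(\operatorname{Tr}W)=2/N$. For $a_{jk}=\operatorname{Cov}(\operatorname{Tr}W^j,\operatorname{Tr}W^k)$ it gives
$$a_{11}=1,\quad a_{12}=4,\quad a_{13}=15+3N^{-2},\quad a_{22}=18+2N^{-2}.$$
The Taylor expansion of $\kappa_2^{(N)}$ at $0$ therefore begins
$$\varepsilon^2-4\varepsilon^3+\Big(\frac{29}2+\frac5{2N^2}\Big)\varepsilon^4.$$
Hence, uniformly in $N\ge4$,
$$N^2\big(\kappa_2^{(N)}-\kappa_2^{(2N)}\big)=\tfrac{15}8\varepsilon^4+O(\varepsilon^5),\qquad N\kappa_3^{(N)}=2\varepsilon^3+O(\varepsilon^4).$$

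Fix a small $\varepsilon>0$. Since $V$ does not depend on $N$, the first relation shows that the covariance error is not $o(N^{-2})$.

The second relation shows that $\ell_3\ne0$ for $F=I_2$. Take $x$ in (2) to be a large constant, so that the cubic term dominates the error $O((1+x)/N)$. The two probabilities in (2) then differ by at least a constant multiple of $1/N$. So the total variation distance is not $o(N^{-1})$. ∎

The same example shows that $x=o(N^{1/3})$ is exactly the range in which the plain Gaussian tail approximation has relative error tending to zero in general.
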